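# A Direct Comparison of the Grayson and Friedlander–Suslin Spectral Sequences

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof that the filtrations of algebraic $K$-theory due to Grayson [Gr] and to Friedlander and Suslin [FS] are equivalent, transition maps included. The equivalence holds Zariski locally and over any field. The main observation is that Grayson's transition map is induced by the functor taking an endomorphism to its cone.

## Preface

For a smooth scheme $X$ over a field $k$ there are two classical constructions of a spectral sequence

$$E_2^{pq}=H^{p-q}(X,\mathbb Z(-q))\Rightarrow K_{-p-q}(X).$$

Grayson [Gr] uses vector bundles with commuting automorphisms, and his $E_2$-term was identified by Suslin [Su]. Friedlander and Suslin [FS], building on Bloch and Lichtenbaum [BL], use complexes on $X\times\mathbb A^q$ whose support is quasifinite over $X$. The two spectral sequences arise by taking hypercohomology of filtrations

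$$\mathcal W^0\leftarrow\mathcal W^1\leftarrow\cdots\qquad\text{and}\qquad\mathcal K^0\leftarrow\mathcal K^1\leftarrow\cdots$$

of the $K$-theory presheaf. We prove the following.

**Theorem.** *Let $k$ be any field. There is a morphism of filtrations $\mathcal W^*\to\mathcal K^*$ on smooth $k$-schemes which is the identity of $K$-theory in degree $0$ and an equivalence on all Zariski stalks, hence on all Nisnevich stalks, in every degree. Consequently the two spectral sequences are isomorphic, naturally in $X$ and compatibly with their abutments.*

For Nisnevich stalks, and for fields with resolution of singularities, this is the main result of Podkopaev's thesis [Po]. His argument has six steps. It passes through a filtration built from projective lines, and it uses a comparison theorem and a Mayer–Vietoris theorem of Walker [Wa]. Garkusha and Panin [GP] point out that it compares the terms of the filtrations but not the transition maps.

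A second route, over perfect fields, goes through Voevodsky's slice filtration. Garkusha and Panin [GP] identify that filtration with Grayson's, using Suslin's theorem and cancellation. Levine [Le] identifies it with the homotopy coniveau form of the Friedlander–Suslin filtration, using moving lemmas.

Our proof needs none of these results. Apart from foundational facts, it uses only Voevodsky's theorem on homotopy invariant pretheories, which underlies both earlier routes as well.

The new ingredient is Proposition 2.1: by the additivity theorem, Grayson's transition map sends an endomorphism to its cone. The cone of a coordinate function computes restriction to a hyperplane, and this restriction is the Friedlander–Suslin transition map. We thus obtain a morphism of filtrations directly, and a single stalk computation replaces the projective lines and the Mayer–Vietoris inductions.

The other ideas are borrowed. The terms of our two auxiliary filtrations, the two scaling homotopies, and the splitting of supports over a henselian base all occur in [Po], which is the closest earlier work. Similar arguments appear for cycles in [MVW, Lecture 16] and for framed correspondences in [GNP]. The passage from finitely supported sheaves to flat ones, and the extension of Voevodsky's theory to $K_0$-presheaves, are due to Walker [Wa]. We prove what we need of all this.

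Chapter 1 states the standard results we use and defines the filtrations. Chapter 2 proves the theorem.

# Chapter 1. Preliminaries

## 1.1. Presheaves of spectra

Let $Sm/k$ be the category of smooth separated $k$-schemes of finite type. We work in the $\infty$-category of presheaves of spectra on $Sm/k$. Thus sectionwise equivalences are invertible, and colimits are homotopy colimits. A *filtration* is a sequence $F^0\leftarrow F^1\leftarrow\cdots$. A morphism of filtrations consists of maps $F^q\to G^q$ together with a homotopy in each square.

A *Zariski* or *Nisnevich equivalence* is a map inducing isomorphisms on homotopy sheaves in that topology. We write $L$ for localization at the Nisnevich equivalences. There is a descent spectral sequence [Ja]

$$H^p_{Nis}\big(X,(\pi_nF)_{Nis}\big)\Rightarrow\pi_{n-p}LF(X),\tag{1}$$

which converges strongly because it vanishes for $p>\dim X$.

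The *singular complex* of $F$ is $C_*F(X)=|F(X\times\Delta^\bullet)|$. The functor $C_*$ preserves colimits, $C_*F$ is homotopy invariant, and $F\to C_*F$ is the universal map to a homotopy invariant presheaf (see [MV, §2.3]). In particular, the two ends of an $\mathbb A^1$-homotopy $F\to G(-\times\mathbb A^1)$ become homotopic after applying $C_*$.

## 1.2. $K$-theory spectra and cubical diagrams

We write $K$ for the connective $K$-theory spectrum. It commutes with finite products and filtered colimits. For an exact functor $\mathcal A\to\mathcal B$, we denote by $K(\mathcal A\to\mathcal B)$ the cofiber of $K(\mathcal A)\to K(\mathcal B)$.

For an exact category $\mathcal M$, let $\operatorname{Ch}\mathcal M$ be the category of bounded complexes, with quasi-isomorphisms as weak equivalences. Its subcategory $\operatorname{Ac}\mathcal M$ of acyclic complexes has zero $K$-theory. We use four standard theorems from [Qu] and [TT].

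* **Additivity.** A short exact sequence of exact functors $f'\to f\to f''$ gives $K(f)\simeq K(f')+K(f'')$.
* **Gillet–Waldhausen.** Let $\mathcal M$ be a full additive subcategory of an abelian category $\mathcal C$, closed under extensions and kernels of epimorphisms. Then $K(\mathcal M)\simeq K(\operatorname{Ch}\mathcal M)$.
* **Resolution.** If in addition every object of $\mathcal C$ has a finite resolution by objects of $\mathcal M$, then $K(\mathcal M)\simeq K(\mathcal C)$.
* **Supports.** Let $Z$ be closed in a regular noetherian separated scheme. The inclusion of coherent sheaves supported on $Z$ into perfect complexes supported on $Z$ is an equivalence on $K$-theory.

A *$q$-cube* is a diagram $I\mapsto F_I$ indexed by the subsets of $\{1,\dots,q\}$, with maps $F_I\to F_{I'}$ for $I'\subset I$. Its *total cofiber* $\operatorname{tcof}_IF_I$ is the cofiber of $\operatorname{colim}_{I\neq\emptyset}F_I\to F_\emptyset$. It can be computed by taking cofibers in one direction at a time, so it vanishes if all edges in some direction are equivalences. If $q\ge1$ and the cube is constant with value $N$ on nonempty subsets, the total cofiber is the cofiber of $N\to F_\emptyset$.

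## 1.3. $K_0$-presheaves

Let $\mathcal P(X,Y)$ be the exact category of coherent sheaves on $X\times Y$ that are flat over $X$ and have support finite over $X$. The groups $K_0\mathcal P(X,Y)$ are the morphisms of an additive category with the same objects as $Sm/k$ [Su, §1]. Composition is given by

$$N\circ M=p_{XZ*}(p_{XY}^*M\otimes p_{YZ}^*N),$$

and a morphism of schemes is represented by the structure sheaf of its graph. A *$K_0$-presheaf* is an additive contravariant functor from this category to abelian groups.

A *pretheory* is an abelian presheaf $G$ on $Sm/k$, taking disjoint unions to products, with the following structure. For each smooth relative curve $C\to U$ and each divisor $D$ on $C$ whose components are finite over $U$, there is a homomorphism $\operatorname{Tr}_D:G(C)\to G(U)$. It is additive in $D$, compatible with base change in $U$, and equal to $\sigma^*$ when $D$ is the image of a section $\sigma$.

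**Theorem 1.1** (Voevodsky [Vo, 5.5 and 5.6]). *Let $G$ be a homotopy invariant pretheory over a perfect field. Then $G_{Zar}=G_{Nis}$, and the presheaves $H^p_{Nis}(-,G_{Nis})$ are homotopy invariant.*

**Lemma 1.2** (cf. [Wa]). *The same conclusions hold for a homotopy invariant $K_0$-presheaf $F$ over a perfect field.*

*Proof.* Let $F'(U)$ consist of those $u\in F(U)$ such that $\beta^*u$ is Zariski locally zero for every $V$ and every $\beta\in K_0\mathcal P(V,U)$. This is a sub-$K_0$-presheaf with $F'_{Zar}=0$, so $G=F/F'$ has the same associated sheaves as $F$. The map $G(U)\to G(U\times\mathbb A^1)$ is surjective and split injective, so $G$ is homotopy invariant. It suffices to make $G$ a pretheory.

An effective divisor $D$ as above is finite and flat over $U$, so $\mathcal O_D\in\mathcal P(U,C)$. Put $\operatorname{Tr}_D=[\mathcal O_D]^*$. This is compatible with sections and base change. We must check additivity, after which $\operatorname{Tr}$ extends to all divisors. We have

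$$[\mathcal O_{D+D'}]-[\mathcal O_D]-[\mathcal O_{D'}]=[\mathcal L]-[\mathcal O_{D'}],\qquad\mathcal L=\mathcal O(-D)|_{D'}.$$

Let $M\in\mathcal P(V,U)$ have scheme-theoretic support $S$. The scheme $S\times_UD'$ is finite over $V$, so the pullback of $\mathcal L$ to it is trivial Zariski locally on $V$. Therefore $\mathcal L\circ M\cong\mathcal O_{D'}\circ M$ locally on $V$. This shows that $[\mathcal L]-[\mathcal O_{D'}]$ maps $F(C)$ into $F'(U)$, as required. ∎

The next statement is a form of [Vo, 5.11]; a variant is used in [Po].

**Lemma 1.3.** *Let $k$ be perfect and let $f:F\to G$ be a Nisnevich equivalence. Suppose that all the presheaves $\pi_nC_*F$ and $\pi_nC_*G$ extend to $K_0$-presheaves. Then $C_*f$ is a Zariski equivalence.*

*Proof.* Call a presheaf $E$ *motivic* if it is homotopy invariant and $E\simeq LE$. By Lemma 1.2 and (1), both $LC_*F$ and $LC_*G$ are motivic. For every motivic $E$ we have

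$$\operatorname{Map}(LC_*G,E)\simeq\operatorname{Map}(G,E)\simeq\operatorname{Map}(F,E)\simeq\operatorname{Map}(LC_*F,E).$$

By the Yoneda lemma, $LC_*f$ is an equivalence. So $C_*f$ is an isomorphism on Nisnevich homotopy sheaves, and by Lemma 1.2 these are also the Zariski homotopy sheaves. ∎

## 1.4. The two filtrations on the $K$-theory presheaf

### 1.4.1. Grayson's filtration

For an exact category $\mathcal M$, let $\operatorname{Iso}\mathcal M\subset\operatorname{Ar}\mathcal M$ be the exact categories of isomorphisms and of all arrows in $\mathcal M$. Let $\operatorname{Aut}\mathcal M\subset\operatorname{End}\mathcal M$ be the exact categories of objects with an automorphism and with an endomorphism. For affine $Y$, an object of $\mathcal P(X,Y)$ is a vector bundle on $X$ with an action of $k[Y]$. Hence

$$\mathcal P(X,Y\times\mathbb G_m)=\operatorname{Aut}\mathcal P(X,Y),\qquad\mathcal P(X,Y\times\mathbb A^1)=\operatorname{End}\mathcal P(X,Y).$$

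Grayson's $q$-th term is $\mathcal W^q=C_*\Sigma^qK\mathcal P(-,\mathbb G_m^{\wedge q})$. Here $K\mathcal P(-,\mathbb G_m^{\wedge q})$ is the total cofiber of the cube given by the $q$-th power of $\{1\}\to\mathbb G_m$. Since $M\mapsto(M,1)$ is a section of the forgetful functor, there is a natural equivalence

$$\Sigma K(\mathcal M\to\operatorname{Aut}\mathcal M)\simeq K(\operatorname{Aut}\mathcal M\to\mathcal M).\tag{2}$$

Applying it in each coordinate, we get

$$\mathcal W^q=C_*W^q,\qquad W^q=\operatorname{tcof}_IK\mathcal P(-,\mathbb G_m^I),$$

where the edges of the cube forget automorphisms.

The transition map is defined through Quillen's category of pairs $S^{-1}S\mathcal M$ (see [Gr, §9] and [GP, §4]). Every isomorphism $M\to N$ determines an arrow $(0,0)\to(N,M)$ in that category. Grayson sends $(M,\theta)$ to the loop formed by the two arrows $(0,0)\rightrightarrows(M,M)$ belonging to $\theta$ and to $1$. He identifies $K(\mathcal M)$ with $K(S^{-1}S\mathcal M)$ by $s(M)=(M,0)$.

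We restate this in terms of cofibers. Define $e:\operatorname{Ar}\mathcal M\to\mathcal M\times\mathcal M$ by $e(M\to N)=(N,M)$. On $\operatorname{Iso}\mathcal M\simeq\mathcal M$ this is the diagonal, so $s$ induces an equivalence

$$s:K(\mathcal M)\xrightarrow{\ \sim\ }K(\operatorname{Iso}\mathcal M\to\mathcal M\times\mathcal M).$$

The arrows $(0,0)\to(N,M)$ form a nullhomotopy on $\operatorname{Iso}\mathcal M$. They therefore define a map from this cofiber to $K(S^{-1}S\mathcal M)$, which commutes with $s$ and so is an equivalence. Under this identification and (2), Grayson's map is

$$\gamma:\ K(\operatorname{Aut}\mathcal M\to\mathcal M)\longrightarrow K(\operatorname{Iso}\mathcal M\to\mathcal M\times\mathcal M)\xrightarrow{\ s^{-1}\ }K(\mathcal M),$$

where the first arrow comes from the commutative square

$$\begin{array}{ccc}\operatorname{Aut}\mathcal M&\longrightarrow&\mathcal M\\ \downarrow&&\downarrow{\scriptstyle\mathrm{diag}}\\ \operatorname{Iso}\mathcal M&\xrightarrow{\ e\ }&\mathcal M\times\mathcal M.\end{array}$$

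Indeed, one cone of the suspension in (2) is mapped by the arrow of $\theta$ and the other by the arrow of $1$.

The map $\gamma$ is natural in $\mathcal M$. Applying it to $\mathcal M=\mathcal P(X,\mathbb G_m^J)$ for all $J\subset\{1,\dots,q-1\}$ gives the transition map $W^q\to W^{q-1}$.

**Remark.** Reversing the loop or reordering the coordinates changes the transition maps by signs and permutations, and gives an isomorphic filtration. As in [Po], we use all exact sequences in $\mathcal P(X,Y)$. Using only split ones, as Grayson does, gives the same spectra after applying $C_*$ [Gr, 10.5]. It also gives the same transition maps, by naturality of $\gamma$.

### 1.4.2. The Friedlander–Suslin filtration

Let $\mathcal Q^q(X)$ be the stable $\infty$-category of perfect complexes on $X\times\mathbb A^q$ whose support is quasifinite over $X$. Functors on perfect complexes are always derived. Put

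$$\mathcal K^q=C_*Q^q,\qquad Q^q(X)=K(\mathcal Q^q(X)).$$

The transition map $Q^q\to Q^{q-1}$ is $i^*$, where $i:X\times\mathbb A^{q-1}\to X\times\mathbb A^q$ is the hyperplane $x_q=0$.

# Chapter 2. Comparison of the filtrations

We construct morphisms of filtrations

$$W^*\xleftarrow{\ a\ }T^*\xrightarrow{\ b\ }\overline Q{}^*\xleftarrow{\ c\ }Q^*.\tag{3}$$

We then show that $C_*a$ and $C_*c$ are sectionwise equivalences and that $C_*b$ is a Zariski equivalence.

## Step 1

In this step we construct (3). Let $\mathcal M$ be one of the categories $\mathcal P(X,Y)$. Forgetting the endomorphism gives

$$\alpha:K(\operatorname{Aut}\mathcal M\to\operatorname{End}\mathcal M)\to K(\operatorname{Aut}\mathcal M\to\mathcal M).$$

The *cone* of an arrow is that arrow viewed as a complex in degrees $-1$ and $0$. The cone of an isomorphism is acyclic, so taking cones gives

$$\kappa:K(\operatorname{Aut}\mathcal M\to\operatorname{End}\mathcal M)\to K(\operatorname{Ac}\mathcal M\to\operatorname{Ch}\mathcal M)\simeq K(\mathcal M).$$

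**Proposition 2.1.** *There is a homotopy $\gamma\alpha\simeq\kappa$, natural in $\mathcal M$.*

*Proof.* By their definitions, $\gamma\alpha$ and $\kappa$ are the composites of the evident map

$$K(\operatorname{Aut}\mathcal M\to\operatorname{End}\mathcal M)\to K(\operatorname{Iso}\mathcal M\to\operatorname{Ar}\mathcal M)$$

with $s^{-1}e$ and with the cone map, respectively. It suffices to compare these last two maps.

Apply additivity to the exact sequence of arrows

$$(0\to N)\rightarrowtail(M\to N)\twoheadrightarrow(M\to0).$$

It shows that $e:K(\operatorname{Ar}\mathcal M)\to K(\mathcal M\times\mathcal M)$ is an equivalence. Let $j(N)=(0\to N)$. Since $ej=s$, the map

$$j:K(\mathcal M)\to K(\operatorname{Iso}\mathcal M\to\operatorname{Ar}\mathcal M)$$

is a natural equivalence with inverse $s^{-1}e$. The cone of $j(N)$ is $N$, so the cone map is also a natural inverse of $j$. Hence the two maps are naturally homotopic. ∎

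For $I\subset\{1,\dots,q\}$, let $U^q_I\subset\mathbb A^q$ be the open set where the coordinates $x_r$ with $r\in I$ are invertible. An object of $\mathcal P(X,U^q_I)$ is a vector bundle with $q$ commuting endomorphisms, of which those indexed by $I$ are invertible. Put

$$T^q=\operatorname{tcof}_IK\mathcal P(-,U^q_I).$$

Define $T^q\to T^{q-1}$ by applying $\kappa$ to $\mathcal M=\mathcal P(X,U_J^{q-1})$ for all $J\subset\{1,\dots,q-1\}$. The projections $U^q_I\to\mathbb G_m^I$ induce $a^q:T^q\to W^q$.

Let $\mathcal N^q(X)\subset\mathcal Q^q(X)$ consist of the complexes whose support misses $X\times0$. In particular $\mathcal N^0=0$. These subcategories are preserved by $i^*$, so the presheaves

$$\overline Q{}^q=K(\mathcal N^q\to\mathcal Q^q)$$

form a filtration. We let $c^q:Q^q\to\overline Q{}^q$ be the canonical map.

Finally, an object of $\mathcal P(X,U^q_I)$ is a coherent sheaf on the regular scheme $X\times\mathbb A^q$, hence a perfect complex. It lies in $\mathcal Q^q(X)$, and in $\mathcal N^q(X)$ if $I\ne\emptyset$. These inclusions commute with base change in $X$ because the sheaves are flat over $X$. They form a map to the cube with $\mathcal Q^q$ at $\emptyset$ and $\mathcal N^q$ elsewhere. On total cofibers we get $b^q:T^q\to\overline Q{}^q$.

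**Proposition 2.2.** *The maps $a$, $b$ and $c$ are morphisms of filtrations.*

*Proof.* For $c$ this holds by construction. The map $a^q$ is $\alpha$ in the last coordinate, followed by the map induced by the functors $\mathcal P(X,U_J^{q-1})\to\mathcal P(X,\mathbb G_m^J)$. So the claim for $a$ follows from Proposition 2.1 and the naturality of $\gamma$.

For $b$, let $p:X\times\mathbb A^q\to X\times\mathbb A^{q-1}$ be the projection. The hyperplane $x_q=0$ is resolved by $\mathcal O\xrightarrow{x_q}\mathcal O$. Hence for $M\in\mathcal P(X,\mathbb A^q)$ we have, naturally in $M$ and $X$,

$$i^*M\simeq p_*i_*i^*M\simeq\operatorname{cone}(x_q:p_*M\to p_*M).$$

This is a commutative square

$$\begin{array}{ccc}\mathcal P(X,\mathbb A^q)&\longrightarrow&\mathcal Q^q(X)\\ \downarrow{\scriptstyle\operatorname{cone}(x_q)}&&\downarrow{\scriptstyle i^*}\\ \operatorname{Ch}\mathcal P(X,\mathbb A^{q-1})&\longrightarrow&\mathcal Q^{q-1}(X).\end{array}$$

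For each $I\neq\emptyset$, put $J=I\setminus\{q\}$ and restrict the square to the following full subcategories:

* on the right, $\mathcal N^q(X)$ and $\mathcal N^{q-1}(X)$;
* at the upper left, $\mathcal P(X,U^q_I)$;
* at the lower left, $\operatorname{Ch}\mathcal P(X,U_J^{q-1})$ if $q\notin I$, and $\operatorname{Ac}\mathcal P(X,U_J^{q-1})$ if $q\in I$.

We obtain a commutative square of $q$-cubes. Apply $K$ and take total cofibers. The top row gives $b^q$. In both bottom cubes the face $q\in I$ has zero total cofiber, so the bottom row gives $b^{q-1}$. The columns give the transition maps. ∎

## Step 2

**Proposition 2.3.** *The maps $C_*a^q$ and $C_*c^q$ are sectionwise equivalences.*

*Proof.* Let $t$ be the coordinate on $\mathbb A^1$. At the vertex $I$, the map $a^q$ forgets the endomorphisms $x_r$ with $r\notin I$. Setting them equal to zero gives a section. The composite in the other order is $\mathbb A^1$-homotopic to the identity: pull back to $X\times\mathbb A^1$ and replace $x_r$ by $tx_r$ for $r\notin I$. So after $C_*$ we have an equivalence at every vertex, and hence on total cofibers.

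For $c^q$ we must show that $C_*K(\mathcal N^q)=0$. Consider

$$\mu:X\times\mathbb A^1\times\mathbb A^q\to X\times\mathbb A^q,\qquad(x,t,v)\mapsto(x,tv).$$

Suppose $Z\subset X\times\mathbb A^q$ is quasifinite over $X$ and misses $X\times0$. Then $\mu^{-1}Z$ misses the zero section, and its fibers over $X\times\mathbb A^1$ are finite for $t\ne0$ and empty for $t=0$. So $\mu^*$ is a functor $\mathcal N^q(X)\to\mathcal N^q(X\times\mathbb A^1)$, natural in $X$. It is the identity at $t=1$ and zero at $t=0$. ∎

## Step 3

The diagram (3) can be evaluated on any regular noetherian affine scheme, with no reference to a base field. It is also *continuous*: if such a scheme is a cofiltered limit of others, the value on it is the colimit of their values. Indeed, vector bundles, perfect complexes and their morphisms descend to a finite stage [TT, 3.20], and so do quasifiniteness and emptiness [EGA, 8.10.5]. We may therefore compute stalks by evaluating on local schemes.

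**Proposition 2.4.** *The map $b^q$ is a Nisnevich equivalence.*

*Proof.* Let $X=\operatorname{Spec}R$ with $R$ regular, local and henselian. Let $y$ range over the closed points of the closed fiber of $X\times\mathbb A^q$, and let $o$ be the origin of that fiber.

Call a closed subset of $X\times\mathbb A^q$ *centered at $y$* if it is finite over $X$ and has no point other than $y$ in the closed fiber. Such a subset is disjoint from every closed set not containing $y$. For example, $X\times0$ is centered at $o$. Let $\mathcal P_y\subset\mathcal P(X,\mathbb A^q)$ and $\mathcal Q_y\subset\mathcal Q^q(X)$ consist of the objects with support centered at $y$.

Since $R$ is henselian, a closed subset quasifinite over $X$ is a disjoint union of finitely many centered subsets and a closed subset missing the closed fiber [EGA, 18.5.11]. The last piece is empty if the given subset is finite over $X$. Sheaves and complexes split accordingly, and there are no nonzero maps between objects with disjoint supports. Therefore

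$$\mathcal Q^q(X)=\mathcal Q_o\times\mathcal N^q(X),\qquad K\mathcal P(X,U^q_I)=\bigoplus_{y\in X\times U^q_I}K(\mathcal P_y).$$

The first formula gives $\overline Q{}^q(X)=K(\mathcal Q_o)$.

The second formula writes the cube defining $T^q(X)$ as a direct sum of cubes indexed by $y$. If $y\ne o$, some coordinate $x_r$ is nonzero at $y$. All edges of that summand in direction $r$ are then identities, so its total cofiber vanishes. The summand for $y=o$ has $K(\mathcal P_o)$ at $\emptyset$ and zero elsewhere. Thus $b^q(X)$ is the map

$$K(\mathcal P_o)\to K(\mathcal Q_o)$$

induced by inclusion.

This map factors through $K(\mathcal C)$, where $\mathcal C$ is the abelian category of coherent sheaves with support centered at $o$. By the theorem on supports and passage to the colimit, $K(\mathcal C)\simeq K(\mathcal Q_o)$. The subcategory $\mathcal P_o\subset\mathcal C$ consists of the $R$-free objects, so it is closed under extensions and kernels of epimorphisms. By the resolution theorem, it remains to find finite resolutions.

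An object $M\in\mathcal C$ is a finite $R$-module, so it is killed by monic polynomials $f_1(x_1),\dots,f_q(x_q)$. It is therefore a quotient of a finite sum of copies of

$$B=R[x_1,\dots,x_q]/(f_1(x_1),\dots,f_q(x_q)),$$

which is finite and free over $R$. Only the summand of $B$ centered at $o$ can map nontrivially to $M$. Hence $M$ is a quotient of an object of $\mathcal P_o$. Repeat with the kernel. Since $R$ is regular, the kernel is $R$-free after $\dim R$ steps. ∎

## Step 4

**Proposition 2.5.** *The map $C_*b^q$ is a Zariski equivalence.*

*Proof.* Suppose first that $k$ is perfect. By Proposition 2.4 and Lemma 1.3, we need only make $\pi_nC_*T^q$ and $\pi_nC_*\overline Q{}^q$ into $K_0$-presheaves.

A sheaf $M\in\mathcal P(X',X)$ defines the usual integral transform

$$\Phi_M:\operatorname{Perf}(X\times\Delta^m\times\mathbb A^q)\to\operatorname{Perf}(X'\times\Delta^m\times\mathbb A^q).$$

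It pulls back to $X'\times X\times\Delta^m\times\mathbb A^q$, tensors with $M$, and pushes forward. The result is perfect because the schemes are regular and the support $S$ of $M$ is finite over $X'$.

If $A$ has support $Z$, then $\Phi_MA$ is supported on the image of $S\times_XZ$. So $\Phi_M$ preserves $\mathcal Q^q$ and $\mathcal N^q$. It also preserves each $\mathcal P(-,U^q_I)$, on which it is the composition of Section 1.3.

The transform is exact in both $M$ and $A$, and it commutes with the simplicial operators by base change. Taking $K$-theory and colimits gives pairings

$$K\mathcal P(X',X)\wedge C_*F(X)\to C_*F(X'),\qquad F=T^q,\ \overline Q{}^q.$$

Base change and the projection formula give natural equivalences $\Phi_{N\circ M}\simeq\Phi_M\Phi_N$, and the graph of $f$ acts as $f^*$. So the pairings make the homotopy groups into $K_0$-presheaves.

Now let $k$ be arbitrary. Its prime field $k_0$ is perfect, so $k$ is a filtered union of smooth $k_0$-algebras. Any smooth affine $k$-scheme descends to a smooth scheme over one of them. Consequently each of its local rings is a filtered colimit of local rings of smooth $k_0$-schemes. By continuity, every Zariski stalk of $C_*b^q$ over $k$ is a filtered colimit of stalks over $k_0$, and these are equivalences. ∎

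**Proof of the Theorem.** By Propositions 2.2 and 2.3,

$$\varphi=(C_*c)^{-1}\circ C_*b\circ(C_*a)^{-1}:\ \mathcal W^*\longrightarrow\mathcal K^*$$

is a morphism of filtrations. By Proposition 2.5, each $\varphi^q$ is a Zariski equivalence. In degree $0$, the maps $a$ and $c$ are identities, and $b$ is the standard identification of the $K$-theory of vector bundles with that of perfect complexes.

Taking hypercohomology over $X$, in either the Zariski or the Nisnevich topology, turns $\varphi$ into an equivalence of towers of spectra over $K(X)$, natural in $X$. This gives an isomorphism of their exact couples, and hence of the spectral sequences and the filtered abutments. ∎
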